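\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Poly}{\mathbb P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{{\sc On Whitney constants in high dimensions}
\thanks{{\it AMS classification:} 41A10, 41A17, 41A63, 46B07.
{\it Keywords and phrases:} Whitney inequality, Whitney constants, convex bodies,
finite differences, Brudnyi--Kalton conjectures.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
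We prove that the largest Whitney constant of order $m$ of an $n$-dimensional convex body, symmetric or not, has the exact order $n^{m/2-1}\ln(n+1)$, as conjectured by Brudnyi and Kalton. We also show that their conjecture on the logarithmic growth of the Whitney constants of $\ell_p^n$ is false in every case which they left open.
\end{abstract}

\section{Introduction and main results}

Our subject is the dependence on the dimension of the constant in Whitney's inequality. Let $K\subset\R^n$ be compact and convex, let $\|\cdot\|_K$ be the uniform norm on $K$, and let $\Poly_m$ be the space of algebraic polynomials of total degree less than $m$. For $f\in C(K)$, put
\[
E_m(f,K):=\inf_{P\in\Poly_m}\|f-P\|_K,\qquad
\w_m(f,K):=\sup_{x,\,x+mh\in K}|\Delta_h^m(f,x)|,
\]
where $\Delta_h^m(f,x):=\sum_{i=0}^m(-1)^{m-i}\binom mi f(x+ih)$. We write $\|\cdot\|_p$ for the norm of $\ell_p^n$ and $B_p^n$ for its unit ball.

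\begin{definition}[\cite{bk}]
The Whitney constant of $K$ is
\[
w_m(K):=\sup\{E_m(f,K)\mid f\in C(K),\ \w_m(f,K)\le1\}.
\]
Its supremum over all convex bodies in $\R^n$ is denoted by $w_m(n)$, and its supremum over the centrally symmetric ones by $w_m^{(s)}(n)$.
\end{definition}

The constant $w_m(K)$ is affinely invariant, and $w_m(K\times[-1,1])\ge w_m(K)$. Also, $\w_m(f,K)\le2^mE_m(f,K)$. Hence $w_m^{(s)}(n)$ is nondecreasing in $n$, and $w_m(K)\ge2^{-m}$ for every convex body $K$.

That $w_m(n)$ is finite was shown by Whitney \cite{w} for $n=1$ and by Brudnyi \cite{b} for all $n$ (see \cite{dl} for the $L_p$ version). Brudnyi and Kalton \cite{bk} investigated the behavior of these constants as $n\to\infty$. They proved \cite[Theorem 3.1]{bk} that
\begin{equation}\label{w2}
w_2(n)\le\tfrac12\lfloor\log_2n\rfloor+\tfrac54,
\end{equation}
and that $w_2(n)\sim w_2^{(s)}(n)\sim\ln(n+1)$. The first conjecture of their paper is that
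\[
w_m(n)\sim w_m^{(s)}(n)\sim n^{m/2-1}\ln(n+1)\quad\text{for every } m\ge2 .
\]

\medskip

In what follows, $c$ and $C$ are positive constants which depend only on $m$, unless other parameters are indicated, and which may change from line to line.

\medskip

Our main result confirms this conjecture.

\begin{theorem}\label{main}
Let $m\ge3$ and $n\in\N$. Then
\begin{equation}\label{maineq}
c\,n^{m/2-1}\ln(n+1)\le w_m^{(s)}(n)\le w_m(n)\le C\,n^{m/2-1}\ln(n+1).
\end{equation}
\end{theorem}

The last inequality in \eqref{maineq} follows from \eqref{w2} and the next theorem, which applies to each body separately.

\begin{theorem}\label{upper}
If $m\ge3$ and $K\subset\R^n$ is a convex body, then
\[
w_m(K)\le C\,n^{m/2-1}\,w_2(K).
\]
\end{theorem}

\begin{remark}
(i) For symmetric bodies, the upper estimate in \eqref{maineq} is \cite[Corollary 5.5]{bk}. It is noted in \cite{bk} that no inequality $w_m(n)\le Cw_m^{(s)}(n)$ was known for $m>2$. Theorem \ref{main} provides one.

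\noindent(ii) As far as we know, the best earlier lower estimate, for every $m\ge3$, is $w_m^{(s)}(n)\ge c\sqrt n$, also from \cite{bk}.
\end{remark}

The second conjecture in \cite{bk} is that
\begin{equation}\label{conj2}
w_m(B_p^n)\sim\ln(n+1),\qquad n\to\infty,
\end{equation}
for all $m\ge3$ and $1\le p<\infty$, although the authors warn that it may be far from the truth if $m\ge4$. They proved \eqref{conj2} for $p=1$, and for $m=3$, $2\le p<\infty$. They also showed \cite[Section 5]{bk} that
\begin{equation}\label{bkp}
w_m(B_p^n)\le C(p)\,n^{(m-3)/2}\ln(n+1),\qquad m\ge3,\quad 2\le p<\infty .
\end{equation}
In the opposite direction, we prove the following.

\begin{theorem}\label{lp}
Let $m\ge3$ and $n\ge2$. If $2\le p\le\infty$, then
\begin{equation}\label{lp1}
w_m(B_p^n)\ge c\left(\frac n{\ln n}\right)^{(m-3)/2}.
\end{equation}
If $1<p\le2$ and $q:=p/(p-1)$, then
\begin{equation}\label{lp2}
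w_m(B_p^n)\ge c(p)\max\left\{\left(\frac{n^{1/q}}{\sqrt{\ln n}}\right)^{m-3},\
\left(\frac{n^{1/(pq)}}{\sqrt{\ln n}}\right)^{m-1-p}\right\}.
\end{equation}
\end{theorem}

Thus, $w_m(B_p^n)$ grows at least like a positive power of $n$ if $m\ge4$ and $p>1$, and also if $m=3$ and $1<p<2$. This decides all the remaining cases of \eqref{conj2}.

\begin{corollary}
Let $m\ge3$ and $1\le p<\infty$. Then \eqref{conj2} holds if and only if either $p=1$, or $m=3$ and $p\ge2$.
\end{corollary}

Finally, we find the exact power of $n$ for $p\ge2$, in particular for the Euclidean ball and the cube.

\begin{corollary}\label{exponent}
If $m\ge3$ and $2\le p\le\infty$, then
\[
\lim_{n\to\infty}\frac{\ln w_m(B_p^n)}{\ln n}=\frac{m-3}2 .
\]
\end{corollary}

We do not close the logarithmic gap between \eqref{bkp} and \eqref{lp1} for $m\ge4$, and we do not know whether the power of $n$ in \eqref{lp2} is exact for $p<2$.

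\begin{remark}
The proof of Theorem \ref{upper} loosely resembles the proof of the weighted Whitney inequality of Kopotun, Leviatan and Shevchuk \cite[Theorem 3.1]{kls} (see \cite{dp} for a related multivariate argument). There, a polynomial is obtained from a convenient part of the domain, and the error elsewhere is controlled by a linear identity which is exact on polynomials. A similar pattern appears here twice. In a fixed dimension the identity is a finite difference, as in \cite{kls}. In dimension $n$ it is a reproducing formula for affine functions, applied to one variable of a polar form at a time. The lower estimates require separate constructions, and they show that the resulting loss is unavoidable.
\end{remark}

\section{Auxiliary lemmas}

From now on, $m\ge3$ and $d:=m-1$. We always estimate $\w_m$ in the following way. If, for all $x,y\in K$, the function $t\mapsto f((1-t)x+ty)$ differs on $[0,1]$ by at most $\delta$ from some polynomial of degree $\le d$, then
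\begin{equation}\label{segment}
\w_m(f,K)\le2^m\delta .
\end{equation}

\begin{lemma}\label{signs}
If $N>(n+1)^d$ and $x_1,\dots,x_N\in\R^n$, then there are $\e_i\in\{-1,1\}$ such that $\max_i|\e_i-P(x_i)|\ge1$ for all $P\in\Poly_m$.
\end{lemma}

\begin{proof}
Since $\dim\Poly_m\le(n+1)^d<N$, there is $\gamma\in\R^N$ with $\|\gamma\|_1=1$ and $\sum_i\gamma_iP(x_i)=0$ for all $P\in\Poly_m$. If $\e_i\gamma_i=|\gamma_i|$, then $\sum_i\gamma_i(\e_i-P(x_i))=1$.
\end{proof}

The next function is a truncated form of $t\ln|t|$, whose approximate linearity is the basis of the constructions of Ribe \cite{r} and of Kalton and Peck \cite{kp}.

\begin{lemma}\label{ribe}
Let $0<\tau<\mu$ and $L:=\ln(\mu/\tau)\ge1$. Define $\psi(t):=t\,\theta(|t|)$, where
\[
\theta(s):=\begin{cases}1,&0\le s\le\tau,\\ L^{-1}\ln(\mu/s),&\tau\le s\le\mu,\\ 0,&s\ge\mu.\end{cases}
\]
Then,
\begin{enumerate}[\rm(i)]
\item $|\psi(t)|\le\mu$ and $|\psi(t)-\psi(t')|\le|t-t'|$ for all $t,t'\in\R$,
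\item $|\psi(t)-\theta(T)t|\le T/L$ whenever $|t|\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0\le\theta\le1$, and $\psi'(t)=\theta(|t|)-1/L\in[-1,1]$ for $\tau<|t|<\mu$. This gives (i). If $0<|t|\le T$, then
$|\psi(t)-\theta(T)t|\le L^{-1}|t|\ln(T/|t|)\le T/L$.
\end{proof}

We now construct the vertices of the extremal bodies. In the language of compressed sensing, (i) below is a coherence bound and (ii) is a null space property \cite{cdd}. Both the use of character sums and the reduction to flat vectors are familiar in that subject, see e.g.\ \cite{bdfkk}. We need (i) with no logarithmic factor and, at the same time, (ii) for sets that are too large for it to follow from (i).

\begin{lemma}\label{frame}
Let $D:=128(d+1)$, let $M$ be a prime which is sufficiently large in terms of $d$, and put $N:=M^{d+1}$ and $\mu:=DM^{-1/2}$. Then there are unit vectors $v_1,\dots,v_N\in\R^{2M}$ such that
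\begin{enumerate}[\rm(i)]
\item $|\ip{v_i}{v_j}|\le\mu$ for $i\ne j$,
\item if $\sum_{i=1}^N\eta_iv_i=0$, $S\subset\{1,\dots,N\}$ and $|S|\le2M^{17/32}$, then
\[
\sum_{i\in S}|\eta_i|\le5M^{-1/16}\|\eta\|_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\R^{2M}$ with $\mathbb C^M$, so that $\ip uv=\operatorname{Re}\sum_tu_t\overline{v_t}$, where $t$ runs over the field $\mathbb F_M$. For a polynomial $g$ over $\mathbb F_M$ of degree $\le D<M$, let
\[
v(g):=M^{-1/2}\left(e^{2\pi\mathrm i\,g(t)/M}\right)_{t\in\mathbb F_M}.
\]
Choose such polynomials $g_1,\dots,g_N$ independently and uniformly at random, and put $v_i:=v(g_i)$ and $Va:=\sum_ia_iv_i$, $a\in\R^N$.

Weil's theorem \cite{weil} states that $|\sum_te^{2\pi\mathrm i\,g(t)/M}|\le(\deg g-1)\sqrt M$ if $1\le\deg g<M$. Hence, (i) holds unless some $g_i-g_j$, $i\ne j$, is constant. The probability of that event is at most $N^2M^{-D}$.

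Next, fix $u\in\mathbb C^M$ and let $g$ be random. Then $\ip{v(g)}u=\sum_t\xi_t$, where $\Ex\xi_t=0$, $|\xi_t|\le\beta_t:=M^{-1/2}|u_t|$, and any $D$ of the variables $\xi_t$ are independent. In the expansion of $\Ex(\sum_t\xi_t)^D$, the terms in which some index occurs exactly once vanish. We group the other terms according to the partition of the $D$ positions into classes with equal indices. There are at most $D^D$ partitions, and each contributes at most $\|\beta\|_2^D$, because $\sum_t\beta_t^l\le\|\beta\|_2^l$ for $l\ge2$. As $D$ is even, Markov's inequality gives, for large $M$,
\begin{equation}\label{tail}
\Pr\left\{|\ip{v(g)}u|>M^{-15/32}\|u\|_2\right\}\le D^DM^{-D/32}=D^DN^{-4}\le N^{-3}.
\end{equation}

Let $r:=\lceil M^{1/4}\rceil$, and let $\mathcal A$ consist of the vectors in $\R^N$ with exactly $r$ nonzero coordinates, each equal to $\pm1/r$. Call an index $j$ bad for $a\in\mathcal A$ if $a_j=0$ and
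\[
|\ip{v_j}{Va}|>M^{-15/32}\|Va\|_2 .
\]
Conditioning on those $v_i$ for which $a_i\ne0$, we see from \eqref{tail} that a given $a$ has $r$ or more bad indices with probability at most $N^rN^{-3r}$. Now, $|\mathcal A|\le(2N)^r$ and $N^2M^{-D}+(2/N)^r<1$. We may therefore fix $v_1,\dots,v_N$ so that (i) holds and every $a\in\mathcal A$ has fewer than $r$ bad indices.

It remains to verify (ii). Let $H:=(\ip{v_i}{v_j})_{i,j=1}^N-I$. By (i),
\begin{equation}\label{H}
\|Ha\|_\infty\le\mu\|a\|_1,\qquad a\in\R^N.
\end{equation}
For large $M$ we have $r\mu\le1$, and so $\|Va\|_2^2\le1/r+\mu\le2M^{-1/4}$ for $a\in\mathcal A$. If $a_j=0$ and $j$ is not bad for $a$, it follows that
$|(Ha)_j|=|\ip{v_j}{Va}|\le2M^{-19/32}$. There are at most $2r$ other indices, and for them we use \eqref{H}. Thus,
\begin{equation}\label{flat}
\sum_{j\in S}|(Ha)_j|\le2r\mu+2|S|M^{-19/32}\le4DM^{-1/4}+4M^{-1/16}\le5M^{-1/16}.
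\end{equation}
By convexity, \eqref{flat} holds for all $a$ in
\[
\operatorname{conv}\mathcal A=\{a\mid\|a\|_1\le1,\ \|a\|_\infty\le1/r\}.
\]
(These two sets coincide because, on each of them, the maximum of $\sum_i\gamma_ia_i$ is the mean of the $r$ largest numbers $|\gamma_i|$.) Finally, let $V\eta=0$ and $\|\eta\|_1=1$. Then $H\eta=-\eta$, and \eqref{H} yields $\|\eta\|_\infty\le\mu\le1/r$. Hence \eqref{flat} applies to $a=\eta$, which proves (ii).
\end{proof}

The last lemma of this section is used only for Theorem \ref{lp}.

\begin{lemma}\label{sparse}
Let $2\le q<\infty$, $n\ge2$, $N:=(n+1)^d+1$, and let $k,b\in\N$ satisfy $kb\le n$. Then there are $v_1,\dots,v_N\in\{0,\pm1\}^n$, each with exactly $k$ nonzero coordinates, such that
\begin{equation}\label{sp1}
|\ip{v_i}{v_j}|\le C_0\sqrt{k\ln n},\qquad i\ne j,
\end{equation}
and, for every set $A$ of $s\ge1$ indices and all $\sigma_i\in\{-1,1\}$,
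\begin{equation}\label{sp2}
\Bigl\|\sum_{i\in A}\sigma_iv_i\Bigr\|_q\le C_0\left((sk)^{1/q}+(kb)^{1/q}(s/b)^{1/2}+s\sqrt{\ln n}\right),
\end{equation}
where $C_0\ge1$ depends only on $m$ and $q$.
\end{lemma}

\begin{proof}
Fix disjoint sets of coordinates $I_1,\dots,I_k$, each of size $b$. Let every $v_i$ have one nonzero entry in each $I_l$, with all positions and signs independent and uniformly distributed. For $i\ne j$, $\ip{v_i}{v_j}$ is a sum of $k$ independent symmetric variables bounded by $1$. By Hoeffding's inequality, its modulus exceeds $\sqrt{6k\ln N}$ with probability at most $2N^{-3}$. So \eqref{sp1} fails with probability at most $1/N$.

Now fix $A$ and $(\sigma_i)$, and put $u:=2s\ln(2N)\ge1$. Let $R_j$ be the number of $i\in A$ for which the $j$th coordinate of $v_i$ is nonzero. For $j\in I_l$, this is a binomial variable with mean $s/b$, and Rosenthal's inequality \cite{ros} gives $\Ex R_j^{q/2}\le C(q)(s/b+(s/b)^{q/2})$. The variables $Y_l:=s^{-q/2}\sum_{j\in I_l}R_j^{q/2}$ are independent, and they lie in $[0,1]$ since $\sum_{j\in I_l}R_j=s$. As $e^y\le1+2y$ on $[0,1]$, we have $\Ex\exp(\sum Y_l)\le\exp(2\sum\Ex Y_l)$. Hence, outside an event of probability at most $e^{-u}$, we have $\sum Y_l\le2\sum\Ex Y_l+u$, and so
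\[
R:=\Bigl(\sum_jR_j^{q/2}\Bigr)^{1/q}\le C(q)\left((sk)^{1/q}+(kb)^{1/q}(s/b)^{1/2}+\sqrt{su}\right).
\]

Given the positions, the left-hand side $Z$ of \eqref{sp2} is the norm of a Rademacher sum in $\ell_q^n$. By Khintchine's inequality, its mean, and therefore its median, is at most $C(q)R$. Its weak variance, that is, the supremum of $\sum_jR_jx_j^2$ over the unit ball of the dual of $\ell_q^n$, is at most $s$. Talagrand's inequality \cite[Theorem 4.7]{lt} then states that $Z$ exceeds its median by more than $t$ with probability at most $4e^{-t^2/(8s)}$. Taking $t:=\sqrt{8su}$, we conclude that \eqref{sp2} fails for the given $A$ and $(\sigma_i)$ with probability at most $5e^{-u}=5(2N)^{-2s}$.

There are at most $(2N)^s$ choices of $A$ and $(\sigma_i)$ with $|A|=s$. Since $N\ge10$, the total probability of failure is at most $1/N+5/(2N-1)<1$.
\end{proof}

\section{Whitney-type estimates: proof of Theorem \ref{upper}}

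We begin with a finite difference argument similar to that of \cite{kls}, in the form that it takes on a convex set.

\begin{lemma}\label{extrap}
Let $K'\subset K$ be convex bodies, and suppose that $K'$ contains $K_\lambda:=o+\lambda(K-o)$ for some $o\in K$ and $0<\lambda\le1$. Then
\[
w_m(K)\le2^m\lambda^{-m^2}\bigl(1+w_m(K')\bigr).
\]
\end{lemma}

\begin{proof}
Let $\w_m(f,K)\le1$, and choose $P\in\Poly_m$ so that $g:=f-P$ satisfies $\|g\|_{K'}\le w_m(K')$. If $0<t\le1$ and $x\in K_t$, then the points $y_i:=x-i(x-o)/m$, $1\le i\le m$, belong to $K_{(1-1/m)t}$, and
\[
g(x)=\Delta^m_{(x-o)/m}(f,o)-\sum_{i=1}^m(-1)^i\binom mi g(y_i).
\]
Therefore, $1+\|g\|_{K_t}\le2^m(1+\|g\|_{K_{(1-1/m)t}})$. Starting with $t=1$, we apply this $j:=\lceil m\ln(1/\lambda)\rceil$ times, and note that $(1-1/m)^j\le\lambda$ and $2^{mj}\le2^m\lambda^{-m^2}$.
\end{proof}

Fix a simplex $\Sigma\subset\R^d$ with vertices $u_0,\dots,u_d$. It contains a cube, which in turn contains a homothetic copy of $\Sigma$. So the classical Whitney inequality on a cube and Lemma \ref{extrap} give
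\begin{equation}\label{simplex}
w_m(\Sigma)\le C,
\end{equation}
which is also a special case of the theorem of Brudnyi \cite{b} quoted in Section 1.

\begin{proof}[Proof of Theorem $\ref{upper}$]
Let $f\in C(K)$ and $\w_m(f,K)\le1$. For $x_1,\dots,x_d\in K$, define
\[
\mathcal Bf(x_1,\dots,x_d):=\frac1{d!}\sum_{\emptyset\ne S\subset\{1,\dots,d\}}(-1)^{d-|S|}\,|S|^d\,
f\Bigl(\frac1{|S|}\sum_{i\in S}x_i\Bigr).
\]
Only convex combinations occur here, and so $K$ need not be symmetric.

If $Q\in\Poly_m$, then $\mathcal BQ$ is the polar form (blossom) of $Q$, see \cite{ram}. Indeed, by the polarization identity, $\mathcal BQ(x_1,\dots,x_d)$ is the value at $(1,x_1),\dots,(1,x_d)$ of the symmetric $d$-linear form associated with the homogeneous polynomial $(t,x)\mapsto t^dQ(x/t)$. In particular, $\mathcal BQ$ is affine in each variable, and $\mathcal B1=1$. The latter means that the coefficients in the definition of $\mathcal B$ add up to $1$, whence
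\begin{equation}\label{diag}
\mathcal Bf(x,\dots,x)=f(x),\qquad x\in K .
\end{equation}

We first show that $\mathcal Bf$ is nearly affine in each variable. Fix $x,y,x_2,\dots,x_d\in K$, and let $T:\Sigma\to K$ be the affine map which takes $u_0,u_1,u_2,\dots,u_d$ to these points. Then $\w_m(f\circ T,\Sigma)\le1$, and by \eqref{simplex} there is $Q\in\Poly_m$ with $\|f\circ T-Q\|_\Sigma\le C$. Hence, for $0\le t\le1$,
\[
\bigl|\mathcal Bf((1-t)x+ty,x_2,\dots,x_d)-\mathcal BQ((1-t)u_0+tu_1,u_2,\dots,u_d)\bigr|\le C .
\]
The second term is affine in $t$, so that $\w_2(\mathcal Bf(\cdot,x_2,\dots,x_d),K)\le C$. Since $\mathcal Bf$ is symmetric, we conclude that, whenever all of its variables but one are fixed, $\mathcal Bf$ is within
\[
\delta:=Cw_2(K)
\]
of an affine function of the remaining variable.

Next, we need a formula which recovers an affine function on $K$ from its values on a finite subset. We use the optimal design of Kiefer and Wolfowitz \cite{kw}. Write $\hat x:=(1,x)\in\R^{n+1}$. The matrices $\int\hat y\hat y^{\top}d\nu(y)$, where $\nu$ is a finitely supported probability measure on $K$, form a compact convex set which contains a nonsingular matrix. Let $\Gamma$ be an element of this set with the largest determinant, let $\nu$ be a corresponding measure, and put $\kappa(x,y):=\hat x^{\top}\Gamma^{-1}\hat y$. Differentiating $\ln\det((1-t)\Gamma+t\hat x\hat x^{\top})$ at $t=0$, we get $\kappa(x,x)\le n+1$ for $x\in K$. Also, $\int\kappa(x,y)^2d\nu(y)=\kappa(x,x)$. Thus the operator
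\[
\Pi g(x):=\int\kappa(x,y)g(y)\,d\nu(y),
\]
which is defined for all bounded functions $g$ on $K$, has norm at most $\Lambda:=\sqrt{n+1}$ with respect to $\|\cdot\|_K$. By the definition of $\Gamma$, it reproduces affine functions. Let $\Pi_j$ denote $\Pi$ acting in the variable $x_j$.

For each $(x_2,\dots,x_d)$, choose an affine function $G(\cdot,x_2,\dots,x_d)$ within $\delta$ of $\mathcal Bf(\cdot,x_2,\dots,x_d)$. Then $G$ is bounded on $K^d$ and, as a function of any one variable $x_j$, is within $2\delta$ of an affine function. Consequently,
\[
\|G-\Pi_jG\|_{K^d}\le2(1+\Lambda)\delta,\qquad 2\le j\le d .
\]
The function $A:=\Pi_2\cdots\Pi_dG$ is affine in each of its $d$ variables, and
\[
\|G-A\|_{K^d}\le\sum_{j=2}^d\|\Pi_2\cdots\Pi_{j-1}(G-\Pi_jG)\|_{K^d}\le4(d-1)\Lambda^{d-1}\delta .
\]
Therefore $P(x):=A(x,\dots,x)$ belongs to $\Poly_m$, and \eqref{diag} yields
\[
\|f-P\|_K\le\delta+4(d-1)\Lambda^{d-1}\delta\le Cn^{m/2-1}w_2(K).\qedhere
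\]
\end{proof}

\section{Lower estimate: proof of Theorem \ref{main}}

In view of Theorem \ref{upper} and \eqref{w2}, only the first inequality in \eqref{maineq} remains to be proved.

Let $M$ be a large prime, and let $N$, $\mu$, $v_i$, $V$ and $H$ be as in Lemma \ref{frame} and its proof. We may assume that $\mu<1$ and $N>(2M+1)^d$. Consider the symmetric polytope
\[
K:=V(B_1^N)=\operatorname{conv}\{\pm v_1,\dots,\pm v_N\}\subset\R^{2M}.
\]
Let $\e_i$ be the signs that Lemma \ref{signs} assigns to the points $v_i$, and let $\psi$ be the function from Lemma \ref{ribe} with
\[
\tau:=M^{-17/32},\qquad L=\ln(\mu/\tau)=\ln(DM^{1/32}).
\]
We will construct $f\in C(K)$ such that
\begin{equation}\label{goal}
f(v_i)=\e_i,\quad1\le i\le N,\qquad\text{and}\qquad\w_m(f,K)\le C\mu^{d-1}/L .
\end{equation}

We first work on $B_1^N$. For $a\in B_1^N$, put $z_i=z_i(a):=(Ha)_i$. Then
\begin{equation}\label{z}
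a_i+z_i=\ip{v_i}{Va}\qquad\text{and}\qquad|z_i|\le\mu .
\end{equation}
Define
\[
F(a):=\sum_{i=1}^N\e_iF_i(a),\qquad
F_i(a):=(a_i+z_i)^d-z_i^d-d\,\psi(a_i)\,z_i^{d-1}.
\]
The function $F$ is continuous, and it has the following three properties.

\medskip\noindent
{\bf (a)} {\it If $e_j$ is the $j$th unit vector of $\R^N$, then $F(e_j)=\e_j$.}

Indeed, $F_i(a)=0$ whenever $a_i=0$, and $F_j(e_j)=1$ because $z_j(e_j)=0$ and $d\ge2$.

\medskip\noindent
{\bf (b)} {\it On every segment $[a,a']\subset B_1^N$, $F$ differs from a polynomial of degree $\le d$ by at most $2d\mu^{d-1}/L$.}

On this segment, the modulus of the $i$th coordinate does not exceed $T_i:=|a_i|+|a_i'|$. If, in each $F_i$, we replace $\psi(t)$ by the linear function $\theta(T_i)t$, then $F$ becomes a polynomial of degree $\le d$. By Lemma \ref{ribe}(ii) and \eqref{z}, this changes $F$ on the segment by at most $d\mu^{d-1}\sum_iT_i/L\le2d\mu^{d-1}/L$.

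\medskip\noindent
{\bf (c)} {\it If $a,a'\in B_1^N$ and $Va=Va'$, then $|F(a)-F(a')|\le C\mu^{d-1}/L$.}

Put $\eta:=a-a'$, $z_i':=z_i(a')$ and
\[
S:=\{i\mid\max\{|a_i|,|a_i'|\}>\tau\}.
\]
Then $V\eta=0$, $\|\eta\|_1\le2$ and $|S|\le2/\tau=2M^{17/32}$. By \eqref{z}, $a_i+z_i=a_i'+z_i'$. So the first terms of $F_i(a)$ and $F_i(a')$ are equal, and $|z_i-z_i'|=|\eta_i|$. Using \eqref{z} and Lemma \ref{ribe}(i), we get
\[
|z_i^d-(z_i')^d|\le d\mu^{d-1}|\eta_i|,\qquad
|\psi(a_i)z_i^{d-1}-\psi(a_i')(z_i')^{d-1}|\le d\mu^{d-1}|\eta_i| .
\]
Hence, by Lemma \ref{frame}(ii),
\begin{equation}\label{inS}
\sum_{i\in S}|F_i(a)-F_i(a')|\le d(d+1)\mu^{d-1}\sum_{i\in S}|\eta_i|\le C\mu^{d-1}M^{-1/16}.
\end{equation}
If $i\notin S$, then $|a_i|\le\tau<\mu$ and $\psi(a_i)=a_i$, so that two terms of the binomial expansion cancel:
\[
|F_i(a)|=\Bigl|\sum_{l=2}^d\binom dl a_i^lz_i^{d-l}\Bigr|\le2^d\tau\mu^{d-2}|a_i| .
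\]
The same is true for $a'$, and therefore
\begin{equation}\label{outS}
\sum_{i\notin S}\bigl(|F_i(a)|+|F_i(a')|\bigr)\le2^{d+1}\tau\mu^{d-2}\le C\mu^{d-1}M^{-1/32}.
\end{equation}
Since $M^{-1/32}\le C/L$, property (c) follows from \eqref{inS} and \eqref{outS}.

\medskip

We now pass from $B_1^N$ to $K$. Since $\mu<1$, the $v_i$ are distinct vertices of $K$: the functional $\ip{v_i}{\cdot}$ attains its maximum over $K$ only at $v_i$. Triangulate $K$. For every vertex $x$ of the triangulation, choose $\sigma(x)\in B_1^N$ with $V\sigma(x)=x$, taking $\sigma(v_i):=e_i$, and extend $\sigma$ affinely to each simplex. We obtain a continuous map $\sigma:K\to B_1^N$ with $V\sigma(x)=x$ on $K$. Put
\[
f:=F\circ\sigma .
\]
By (a), $f(v_i)=\e_i$. If $x,y\in K$ and $0\le t\le1$, then the points $\sigma((1-t)x+ty)$ and $(1-t)\sigma(x)+t\sigma(y)$ have the same image under $V$. By (c),
\[
\bigl|f((1-t)x+ty)-F\bigl((1-t)\sigma(x)+t\sigma(y)\bigr)\bigr|\le C\mu^{d-1}/L .
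\]
Together with (b) and \eqref{segment}, this proves \eqref{goal}.

By the choice of the signs, $E_m(f,K)\ge1$. As $K$ is a symmetric convex body in its linear span, whose dimension is at most $2M$, we arrive at
\[
w_m^{(s)}(2M)\ge w_m(K)\ge cL\mu^{1-d}\ge cM^{m/2-1}\ln M .
\]
If $n$ is large in terms of $m$, we choose a prime $M\in[n/4,n/2]$ and use the monotonicity of $w_m^{(s)}$. For the finitely many other values of $n$, it suffices that $w_m^{(s)}(n)\ge2^{-m}$. \qed

\section{The balls of $\ell_p^n$: proof of Theorem \ref{lp}}

Here we disregard logarithmic factors, and a simpler construction is enough.

\begin{lemma}\label{trunc}
Let $K\subset\R^n$ be a convex body, $N>(n+1)^d$ and $0<\tau\le1/2$. Suppose that points $x_1,\dots,x_N\in K$ and linear functionals $\phi_1,\dots,\phi_N$ satisfy
\[
\phi_i(x_i)=1,\qquad|\phi_i(x_j)|\le\tau,\quad i\ne j,
\]
and that, for every $x\in K$, there are at most $s_0$ indices $i$ with $|\phi_i(x)|>\tau$. Then
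\[
w_m(K)\ge c\,s_0^{-1}\tau^{-d}.
\]
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be continuous, with $\chi(t)=0$ for $|t|\le\tau$ and $\chi(t)=1$ for $|t|\ge2\tau$. With the signs from Lemma \ref{signs}, put
\[
f(x):=\sum_{i=1}^N\e_i\,\chi(\phi_i(x))\,\phi_i(x)^d .
\]
Then $f(x_i)=\e_i$, and so $E_m(f,K)\ge1$. On a segment $[x,y]\subset K$, the $i$th term vanishes identically unless $|\phi_i(x)|>\tau$ or $|\phi_i(y)|>\tau$. At most $2s_0$ terms remain, and each of them is within $(2\tau)^d$ of the polynomial $\e_i\phi_i^d$. By \eqref{segment}, $\w_m(f,K)\le Cs_0\tau^d$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{lp}$]
Let first $1<p\le2$. In this part of the proof, constants may depend on $p$ as well. We will make two choices of $k$ and $b$ in Lemma \ref{sparse}. For either of them, put
\[
x_i:=k^{-1/p}v_i\in B_p^n,\qquad\phi_i:=k^{-1/q}\ip{v_i}{\cdot},\qquad\tau:=2C_0k^{-1/q}\sqrt{\ln n}.
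\]
In both cases $\tau\to0$ as $n\to\infty$. Since $w_m(B_p^n)\ge2^{-m}$, we may therefore assume that $\tau\le1/2$. We have $\phi_i(x_i)=1$, and \eqref{sp1} gives $|\phi_i(x_j)|\le C_0k^{-1/2}\sqrt{\ln n}\le\tau$ for $i\ne j$.

Let $x\in B_p^n$, and suppose that $A:=\{i\mid|\phi_i(x)|>\tau\}$ has $s\ge1$ elements. With $\sigma_i:=\operatorname{sgn}\phi_i(x)$, H\"older's inequality and \eqref{sp2} yield
\[
s\tau\le k^{-1/q}\Bigl\|\sum_{i\in A}\sigma_iv_i\Bigr\|_q\le C_0\left(s^{1/q}+b^{1/q-1/2}s^{1/2}\right)+\frac{s\tau}2 .
\]
Hence, Lemma \ref{trunc} is applicable with
\begin{equation}\label{s0}
s_0:=C\max\left\{\tau^{-p},\ b^{2/q-1}\tau^{-2}\right\}.
\end{equation}

\noindent{\bf Case (i):} $k:=n$ and $b:=1$.

Then $s_0=C\tau^{-2}$, and
\[
w_m(B_p^n)\ge c\tau^{2-d}\ge c\left(n^{1/q}/\sqrt{\ln n}\right)^{m-3}.
\]

\noindent{\bf Case (ii):} $k:=\lfloor n^{1/p}\rfloor$ and $b:=\lfloor n^{1/q}\rfloor$.

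Since $\tau\ge k^{-1/q}$ and $2/p-1=1-2/q$, we have
\[
\tau^{p-2}\le k^{(2-p)/q}\le n^{(1-2/q)/q}\le2b^{1-2/q}.
\]
So $s_0\le C\tau^{-p}$ by \eqref{s0}, and
\[
w_m(B_p^n)\ge c\tau^{p-d}\ge c\left(n^{1/(pq)}/\sqrt{\ln n}\right)^{m-1-p}.
\]
This proves \eqref{lp2}.

Now let $2\le p\le\infty$. The body $K:=n^{1/p-1/2}B_p^n$ is contained in $B_2^n$, and it contains every vector whose coordinates are $\pm n^{-1/2}$. Therefore, the points and functionals constructed in Case (i) for $B_2^n$ satisfy the assumptions of Lemma \ref{trunc} for $K$, with the same $\tau$ and $s_0$. Since $w_m(K)=w_m(B_p^n)$, we obtain \eqref{lp1} with a constant independent of $p$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{exponent}$]
For $p<\infty$, combine \eqref{bkp} and \eqref{lp1}. For the cube, the lower estimate is again \eqref{lp1}. Also, $n^{-1/p}B_\infty^n\subset B_p^n\subset B_\infty^n$, and so Lemma \ref{extrap} and \eqref{bkp} give
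\[
w_m(B_\infty^n)\le C(p)\,n^{m^2/p+(m-3)/2}\ln(n+1)
\]
for every $2\le p<\infty$. It remains to take $p$ arbitrarily large.
\end{proof}

\end{document}
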